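\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\rms}{\mathrm{rms}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Random-Signs Approach to the Analysis of Marginal Subspace Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marginal subspace detection (MSD) decides which members of a large collection of subspaces contribute to a noisy observation by thresholding the projection of the observation onto each of them. Bajwa and Mixon gave thresholds that control the family-wise error rate of MSD while detecting every active subspace of sufficient energy. Their analysis uses three martingales and an Azuma inequality for uniformly smooth Banach spaces. This paper gives a short, self-contained proof of these guarantees, for both of their signal models and both of their noise models. The centered interference in a subspace is an average of sums over disjoint pairs, and swapping within pairs turns each of these into a sum with independent random signs. One elementary estimate for such sums then ($i$) treats active and inactive subspaces together, ($ii$) supplies the bases needed for the random directions model, and ($iii$) lowers a constant in the thresholds from more than $26$ to $2$.
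\end{abstract}

\section{Introduction}
In multiuser detection, group model selection and block-sparse compressed sensing, one observes a noisy sum of vectors taken from a few members of a large, known collection of subspaces. The task of finding those members is called \emph{subspace unmixing} in \cite{BM14}. An inexpensive way to attempt it is \emph{marginal subspace detection} (MSD), which keeps a subspace whenever the projection of the observation onto it is long enough.

The main result of Bajwa and Mixon \cite[Ths.~1, 2 and 5]{BM14} concerns MSD with randomly chosen active subspaces. It gives explicit thresholds for which, with high probability, no inactive subspace is kept and no sufficiently energetic active subspace is lost. The difficulty lies in bounding the \emph{interference}, the part of a projection that comes from the other subspaces. This is a vector-valued sum whose terms are dependent, and its tail bound must not deteriorate with the dimension of the subspaces. We obtain such a bound from an algebraic identity and convexity.

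\subsection{Relationship to Prior Work}
The only proof of the result that we know is the original one, which extends the noiseless analysis in \cite{BM12}. It builds one Doob martingale for an inactive subspace and another for an active subspace. It bounds their increments, with a case analysis in the second instance, and estimates the sums of the squared bounds. It then applies Naor's Banach-space-valued Azuma inequality \cite{Naor}. The random directions model calls for a third martingale, built from Haar-distributed rotations, and for the modulus of smoothness of the Schatten classes.

Other available inequalities do not remove this work. Pinelis's inequality \cite{Pinelis} can replace Naor's, but the martingales must still be constructed and estimated. The sharp bounds for weighted sums of exchangeable variables in \cite{Barber,LeeKim} are scalar. The matrix bounds in \cite{Mackey,ChengBarber} cover sums of the kind that we meet, but they carry a dimensional factor that is absent from the interference bounds of \cite{BM14}.

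The devices used below are known. Hoeffding \cite[Sec.~5]{Hoeffding} bounded $U$-statistics by writing them as averages of sums over disjoint blocks. Symmetrization of random permutations was studied by D\"umbgen \cite{Duembgen}. The work closest to ours in method is that of Kim, Balakrishnan and Wasserman \cite[Sec.~6]{KBW}, who combine these two ideas to reduce scalar permuted $U$-statistics to random signs, and who treat permuted linear statistics in an appendix. Our Lemma~\ref{lem:int} applies their strategy to a vector-valued sum, after padding with zeros as in \cite{Barber}. Lemma~\ref{lem:signs} is a form of a classical estimate of Tomczak-Jaegermann \cite{TJ}. Flipping signs to reduce average coherence comes from \cite{BCM,CTX}, and the Gaussian noise bound is that of Laurent and Massart \cite{LM}. These citations are for credit only, since we prove everything that we use.

\subsection{Our Contributions}
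Our contribution is a simpler proof. A single pairing argument replaces both martingale analyses of the test statistics in \cite{BM14}. The estimate for random signs on which it rests also replaces the third martingale. No Banach space geometry or Haar measure remains, and no concentration inequality is imported. The resulting theorems contain the guarantees of \cite{BM14} with their original constants, and they also permit smaller thresholds. We do not revisit \cite[Ths.~3 and 4]{BM14}, which are separate statements about the existence of incoherent collections.

\subsection{Notation and Organization}
We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a matrix. Logarithms are natural. \emph{Random signs} are independent variables that are uniform on $\{-1,1\}$.

Sec.~\ref{sec:form} sets up the problem and Sec.~\ref{sec:msd} recalls the algorithm. Secs.~\ref{sec:fmb} and \ref{sec:rd} treat the two signal models, and Sec.~\ref{sec:conc} concludes. The lemmas are proved in the appendices.

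\section{Problem Formulation}\label{sec:form}
Let $\cS_1,\dots,\cS_N$ be $d$-dimensional subspaces of $\R^D$, where $N\ge3$, and let $1\le n<N$. The \emph{activity pattern} $(i_1,\dots,i_n)$ is a uniformly random ordered tuple of distinct indices, as in \cite[App.~A]{BM14}. The active set is $\cA:=\{i_1,\dots,i_n\}$. We observe
\[
y=\sum_{j=1}^n x_{i_j}+\eta,\qquad x_{i_j}\in\cS_{i_j}.
\]
The noise is either deterministic with $\|\eta\|\le\epsilon_\eta$, or distributed as $\mathcal N(0,\sigma^2I)$ independently of the signal. There are two models for the signal.
\begin{itemize}
\item \emph{\textbf{Fixed Mixing Bases Model:}} Each $\cS_i$ has a given orthonormal basis $\Phi_i\in\R^{D\times d}$, and $x_{i_j}=\Phi_{i_j}\theta_j$ for arbitrary fixed vectors $\theta_1,\dots,\theta_n\in\R^d$.
\item \emph{\textbf{Random Directions Model:}} The lengths of $x_{i_1},\dots,x_{i_n}$ are fixed, and their directions are random and independent of the activity pattern.
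\end{itemize}
Because $x_{i_j}$ lies in a subspace that the pattern determines, independence in the second model has to refer to coordinates. We say that the model holds \emph{relative to} orthonormal bases $\{\Phi_i\}$ if $(\Phi_{i_j}^\tT x_{i_j})_{j=1}^n$ is independent of $(i_1,\dots,i_n)$. The argument in \cite[Sec.~V]{BM14} uses this property relative to bases of small average mixing coherence, and we read the model in the same way (see Remark~\ref{rem:rd}). The directions need not be independent of one another.

\subsection{Performance Metrics}
An estimate $\hA$ of $\cA$ has \emph{family-wise error rate} $\mathrm{FWER}:=\Pr(\hA\not\subset\cA)$ and \emph{non-discovery proportion} $\mathrm{NDP}:=|\cA\setminus\hA|/n$. The aim is a small NDP subject to $\mathrm{FWER}\le\alpha$. We take $\alpha\in(0,1]$, since $\alpha=0$ gives infinite thresholds and trivial statements.

\subsection{Preliminaries}
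The guarantees involve the following quantities from \cite{BM14}.
\begin{definition}[Coherences]
Given orthonormal bases $\{\Phi_i\}$, the local $2$-subspace coherence, the quadratic-mean subspace coherence and the average mixing coherence of $\cS_k$ are
\begin{gather*}
\gamma_{2,k}:=\max_{i,j\ne k,\ i\ne j}\big(\|\Phi_k^\tT\Phi_i\|+\|\Phi_k^\tT\Phi_j\|\big),\\
\gamma_{\rms,k}:=\Big(\frac1{N-1}\sum_{i\ne k}\|\Phi_k^\tT\Phi_i\|^2\Big)^{1/2},\qquad
\rho_k:=\frac1{N-1}\Big\|\sum_{i\ne k}\Phi_k^\tT\Phi_i\Big\|.
\end{gather*}
Only $\rho_k$ depends on the choice of bases.
\end{definition}
\begin{definition}[Energies]
Put $\cE_k:=\|x_k\|^2$ for $k\in\cA$ and $\cE_k:=0$ otherwise. The total $\cE_\cA:=\sum_k\cE_k$ is deterministic in both models.
\end{definition}

We will use Markov's inequality in the following form. For a random variable $X\ge0$ and any $u>0$,
\begin{equation}\label{eq:markov}
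\E\cosh(\lambda X)\le q\,e^{\lambda^2v/2}\ \text{ for all }\lambda>0
\quad\Longrightarrow\quad
\Pr\big(X>\sqrt{2vu}\big)\le2q\,e^{-u}.
\end{equation}
Indeed, $e^t\le2\cosh t$ bounds the probability by $2q\exp(\lambda^2v/2-\lambda\sqrt{2vu})$, and one takes $\lambda=\sqrt{2u/v}$. If $v=0$, the hypothesis forces $X=0$ almost surely.

\section{Marginal Subspace Detection}\label{sec:msd}
Given thresholds $\tau_1,\dots,\tau_N$, MSD returns
\[
\hA:=\{k:T_k>\tau_k\},\qquad T_k:=\|\Phi_k^\tT y\|^2 .
\]
The statistic $T_k$ is the same for every orthonormal basis $\Phi_k$ of $\cS_k$.

For the analysis, we give a coefficient vector to every subspace. In the fixed mixing bases model, set $\beta_{i_j}:=\theta_j$ for $j\le n$ and $\beta_i:=0$ for $i\notin\cA$. Then $(\beta_1,\dots,\beta_N)$ is a uniformly random rearrangement of $(\theta_1,\dots,\theta_n,0,\dots,0)$, and $\|\beta_k\|^2=\cE_k$ for all $k$. Define the interference in $\cS_k$ by
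\[
L_k:=\sum_{i\ne k}\Phi_k^\tT\Phi_i\beta_i .
\]
Since $\Phi_k^\tT y=\beta_k+L_k+\Phi_k^\tT\eta$, every index $k$, active or not, satisfies
\begin{equation}\label{eq:tri}
\big|\sqrt{T_k}-\sqrt{\cE_k}\big|\le\|L_k\|+\|\Phi_k^\tT\eta\|.
\end{equation}

\section{Performance Under the Fixed Mixing Bases Model}\label{sec:fmb}
By \eqref{eq:tri}, the main task is to bound $\|L_k\|$. Our tool is the following estimate.

\begin{lemma}\label{lem:signs}
Let $G_1,\dots,G_m\in\R^{d\times q}$ be fixed matrices with $\sum_j\|G_j\|^2\le v$, and let $\xi_1,\dots,\xi_m$ be random signs. Then, for all $\lambda>0$,
\[
\E\cosh\Big(\lambda\Big\|\sum_j\xi_jG_j\Big\|\Big)\le q\,e^{\lambda^2v/2}.
\]
\end{lemma}
Appendix~\ref{app:signs} proves this by expanding a trace. Its vector case, $q=1$, yields the interference bound, which is proved in Appendix~\ref{app:int}.

\begin{lemma}\label{lem:int}
In the fixed mixing bases model, for every $k$ and every $u>0$,
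\[
\Pr\Big(\|L_k\|>\big(\rho_k\sqrt n+2\gamma_{2,k}\sqrt u\big)\sqrt{\cE_\cA-\cE_k}\ \Big|\ \beta_k\Big)\le2e^{-u}.
\]
\end{lemma}

\subsection{Discussion of the Lemmata}
Lemma~\ref{lem:int} does the work of both \cite[Lemma~1]{BM14} and \cite[Lemma~2]{BM14}. Once $\beta_k$ is given, the other coefficient vectors are still in uniformly random order, so it does not matter whether $\beta_k$ vanishes. The term with $\rho_k$ bounds the conditional mean of $L_k$, and the term with $\gamma_{2,k}$ bounds its fluctuation. A coherence involving two subspaces appears because the proof exchanges coefficient vectors two at a time. The dimension $d$ does not appear because the prefactor in Lemma~\ref{lem:signs} counts only columns.

\subsection{Main Results for the Fixed Mixing Bases Model}
To treat the two noise models together, put $\delta:=\log(2N/\alpha)$ and
\[
(\epsilon,\alpha'):=
\begin{cases}
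(\epsilon_\eta,\ \alpha)&\text{for deterministic noise},\\
\big(\sigma\sqrt{d+2\delta+2\sqrt{d\delta}},\ \alpha/2\big)&\text{for Gaussian noise}.
\end{cases}
\]
Fix any numbers $\kappa\ge2$ and $r_k\ge\rho_k$, and define
\[
h_k(u):=r_k\sqrt n+\kappa\gamma_{2,k}\sqrt u,\qquad
u_0:=\log\frac{e^2N}{\alpha'},\qquad u_1:=2\log(eN).
\]
Let $F_\eta$ be the event that $\|\Phi_k^\tT\eta\|>\epsilon$ for some $k$. Let $F(u)$ be the event that $\|L_k\|>h_k(u)\sqrt{\cE_\cA-\cE_k}$ for some $k$. Then
\begin{equation}\label{eq:bad}
\Pr(F_\eta)\le\alpha-\alpha',\qquad \Pr(F(u))\le2Ne^{-u}.
\end{equation}
The first bound holds because $F_\eta$ is empty for deterministic noise and has probability at most $Ne^{-\delta}=\alpha/2$ for Gaussian noise (Appendix~\ref{app:noise}). The second is Lemma~\ref{lem:int} with a union bound.

\begin{theorem}\label{thm:fwer}
In the fixed mixing bases model, MSD with the thresholds
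\[
\tau_k:=\big(\epsilon+h_k(u_0)\sqrt{\cE_\cA}\big)^2,\qquad k=1,\dots,N,
\]
has $\mathrm{FWER}\le\alpha$.
\end{theorem}
\begin{proof}
Outside $F_\eta\cup F(u_0)$, inequality \eqref{eq:tri} gives $T_k\le\tau_k$ for every $k\notin\cA$. By \eqref{eq:bad}, this union has probability at most $\alpha-\alpha'+2e^{-2}\alpha'<\alpha$.
\end{proof}

The other side of \eqref{eq:tri} shows which active subspaces are found.

\begin{theorem}\label{thm:ndp}
In the setting of Theorem~\ref{thm:fwer}, let
\[
\cA_*:=\Big\{k\in\cA:\ \sqrt{\cE_k}>2\epsilon+h_k(u_0)\sqrt{\cE_\cA}+h_k(u_1)\sqrt{\cE_\cA-\cE_k}\Big\}.
\]
With probability exceeding $1-\alpha-N^{-1}$, we have $\cA_*\subset\hA\subset\cA$, and hence $\mathrm{NDP}\le|\cA\setminus\cA_*|/n$.
\end{theorem}
\begin{proof}
By \eqref{eq:bad}, $\Pr(F(u_1))\le2e^{-2}N^{-1}$. Thus $F_\eta\cup F(u_0)\cup F(u_1)$ has probability less than $\alpha+N^{-1}$. Outside this union, $\hA\subset\cA$ as before, and \eqref{eq:tri} gives, for every $k\in\cA_*$,
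\[
\sqrt{T_k}\ge\sqrt{\cE_k}-\epsilon-h_k(u_1)\sqrt{\cE_\cA-\cE_k}>\sqrt{\tau_k}.\qedhere
\]
\end{proof}

\subsection{Recovering the Original Constants}\label{ssec:const}
Take $r_k=\rho_k$ and
\[
\kappa=\kappa_0:=\frac{N}{N-n}\,c_0^{-1/2}=\frac{16\sqrt e\,N}{N-n}>26,
\]
where $c_0=e^{-1}/256$ is the constant of \cite{BM14}. Theorem~\ref{thm:fwer} is then exactly \cite[Th.~1]{BM14}, for each noise model. The active indices whose detection is guaranteed by \cite[Th.~2]{BM14} are those with
\[
\sqrt{\cE_k}>2\epsilon+\rho_k\sqrt n\big(\sqrt{\cE_\cA}+\sqrt{\cE_\cA-\cE_k}\big)
+\kappa_0\gamma_{2,k}\Big(\sqrt{u_0\cE_\cA}+\big(2-\tfrac nN\big)\sqrt{u_1(\cE_\cA-\cE_k)}\Big).
\]
Our $\cA_*$ is defined by the same inequality with $1$ in place of $2-n/N$, so it contains all of these indices. The failure probability in that theorem is $N^{-1}+\alpha$ for deterministic noise and $N^{-1}+\frac32\alpha$ for Gaussian noise. Theorem~\ref{thm:ndp} therefore implies it in both cases. (The possibility of removing the factor $\frac32$ is already noted in \cite[Remark~2]{BM14}.) The choice $\kappa=2$ strengthens both theorems.

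\section{Performance Under the Random Directions Model}\label{sec:rd}
We now want thresholds that depend on the subspaces but not on their bases. This requires bases whose average mixing coherences are bounded in terms of the subspaces alone. Appendix~\ref{app:bases} obtains them from the case $q=d$ of Lemma~\ref{lem:signs}.

\begin{lemma}\label{lem:bases}
Every collection $\cS_1,\dots,\cS_N$ has orthonormal bases for which
\[
\rho_k\le\rho_k^*:=\gamma_{\rms,k}\sqrt{\frac{2\log(3dN)}{N-1}},\qquad k=1,\dots,N.
\]
\end{lemma}

\begin{theorem}\label{thm:rd}
Fix $\kappa\ge2$ and numbers $r_k\ge\rho_k^*$. There are orthonormal bases with $\rho_k\le r_k$ for all $k$. If the random directions model holds relative to any such bases, then the conclusions of Theorems~\ref{thm:fwer} and \ref{thm:ndp} hold with these values of $\kappa$ and $r_k$.
\end{theorem}
\begin{proof}
The bases exist by Lemma~\ref{lem:bases}. Condition on the coordinates $\theta_j:=\Phi_{i_j}^\tT x_{i_j}$, $j=1,\dots,n$. The activity pattern remains uniform, so the signal follows the fixed mixing bases model, and the thresholds do not depend on the values conditioned on. Apply Theorems~\ref{thm:fwer} and \ref{thm:ndp}, and average over those values.
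\end{proof}

The result in \cite[Th.~5]{BM14} uses $\kappa=\kappa_0$ and
\[
r_k=\bar\rho_k:=\gamma_{\rms,k}\sqrt{\frac{256e^{3/2}\log(c_4d^2N)}{N-1}},\qquad c_4>1.
\]
Since $3dN\le(d^2N)^2$, we have $\bar\rho_k\ge\rho_k^*$. Theorem~\ref{thm:rd} thus contains that result and, by the comparison in Sec.~\ref{ssec:const}, the NDP guarantee stated after it. The assumption $d\ge3$ of \cite[Lemma~3]{BM14} is not needed.

\begin{remark}\label{rem:rd}
If the model holds relative to all bases, as it does for independent uniform directions, Theorem~\ref{thm:rd} applies with nothing to check. Independence relative to one \emph{arbitrary} collection of bases would not suffice, here or in \cite{BM14}. To see this, fix $d$, $\alpha$, $c_4$ and $\epsilon_\eta$, and take $\eta=0$, $n=\lfloor N^{1/3}\rfloor$ and $D=\lfloor N^{1/2}\rfloor$. Choose generic bases $\Phi_i$ so close together that their first columns have pairwise inner products at least $1/2$. Let $x_{i_j}$ be the first column of $\Phi_{i_j}$, so that the coordinates are constant. Then $\sqrt{T_k}\ge n/2$ for every $k$. The thresholds built from $\kappa_0$ and $\bar\rho_k$ satisfy
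\[
\sqrt{\tau_k}=O\big(n\sqrt{(\log N)/N}+\sqrt{n\log N}\big)=o(n),
\]
so $\mathrm{FWER}=1$ for large $N$.
\end{remark}

\section{Conclusion}\label{sec:conc}
The error guarantees of Bajwa and Mixon for marginal subspace detection follow from one elementary inequality for random signs. Applied to vectors, after the subspaces have been paired, it bounds the interference in active and inactive subspaces alike. Applied to square matrices, it produces the bases used in the random directions model. The constants improve on the original ones, although we do not claim that they are optimal.

\appendices

\section{Proof of Lemma~\ref{lem:signs}}\label{app:signs}
Let $W:=\sum_j\xi_jG_j$ and $w:=\sum_j\xi_j\|G_j\|$. Any product of the signs has expectation $0$ or $1$, and any $q\times q$ matrix $B$ has $\tr B\le q\|B\|$. Hence, for every integer $p\ge1$,
\begin{align*}
\E\|W\|^{2p}\le\E\tr\big[(W^\tT W)^p\big]
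&=\sum_{j_1,\dots,j_{2p}}\E[\xi_{j_1}\cdots\xi_{j_{2p}}]\,
\tr\big(G_{j_1}^\tT G_{j_2}\cdots G_{j_{2p-1}}^\tT G_{j_{2p}}\big)\\
&\le q\sum_{j_1,\dots,j_{2p}}\E[\xi_{j_1}\cdots\xi_{j_{2p}}]\,\|G_{j_1}\|\cdots\|G_{j_{2p}}\|
=q\,\E w^{2p}.
\end{align*}
Summing the power series of $\cosh$ and using $\cosh t\le e^{t^2/2}$ gives
\[
\E\cosh(\lambda\|W\|)\le q\,\E\cosh(\lambda w)=q\prod_j\cosh(\lambda\|G_j\|)\le q\,e^{\lambda^2v/2},
\]
as claimed.\qed

\section{Proof of Lemma~\ref{lem:int}}\label{app:int}
Condition on $\beta_k$ throughout. For $i\ne k$, write $A_i:=\Phi_k^\tT\Phi_i$, and relabel these $m:=N-1$ indices by the cyclic group $\Z_m$. The law of $(\beta_i)_{i\in\Z_m}$ is invariant under permutations. At most $n$ of these vectors are nonzero, and $\sum_i\|\beta_i\|^2=\cE:=\cE_\cA-\cE_k$.

For each $i$, the index $s-i$ runs through $\Z_m$ as $s$ does. Therefore
\begin{equation}\label{eq:id}
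L_k=\Big(\frac1m\sum_iA_i\Big)\Big(\sum_i\beta_i\Big)+\frac1m\sum_{s\in\Z_m}Z_s,
\qquad Z_s:=\sum_iA_i(\beta_i-\beta_{s-i}).
\end{equation}
The first term has norm at most $\rho_k\sqrt{n\cE}$ by the Cauchy--Schwarz inequality.

Fix $s$. The fixed points of the involution $i\mapsto s-i$ contribute nothing to $Z_s$, and the other indices form a set $P_s$ of disjoint pairs. Grouping the terms by pairs gives
\[
Z_s=\sum_{\{i,j\}\in P_s}g_{ij},\qquad g_{ij}:=(A_i-A_j)(\beta_i-\beta_j).
\]
Since $\|A_i-A_j\|\le\gamma_{2,k}$ and the pairs are disjoint,
\[
\sum_{\{i,j\}\in P_s}\|g_{ij}\|^2
\le2\gamma_{2,k}^2\sum_{\{i,j\}\in P_s}\big(\|\beta_i\|^2+\|\beta_j\|^2\big)
\le2\gamma_{2,k}^2\cE=:v.
\]
Exchanging $\beta_i$ with $\beta_j$ for a pair in $P_s$ preserves the law of the coefficients, negates $g_{ij}$, and leaves the other terms unchanged. So $Z_s$ has the same law as $\sum_{\{i,j\}\in P_s}\xi_{ij}g_{ij}$, where the $\xi_{ij}$ are random signs independent of the coefficients. Applying Lemma~\ref{lem:signs} with $q=1$, conditionally on the coefficients, we get
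\[
\E\cosh(\lambda\|Z_s\|)\le e^{\lambda^2v/2}.
\]
The function $z\mapsto\cosh(\lambda\|z\|)$ is convex, so the average $\frac1m\sum_sZ_s$ obeys the same bound. By \eqref{eq:markov}, the norm of this average exceeds $\sqrt{2vu}=2\gamma_{2,k}\sqrt{u\cE}$ with probability at most $2e^{-u}$. The lemma now follows from \eqref{eq:id}.\qed

\section{Proof of Lemma~\ref{lem:bases}}\label{app:bases}
Take any orthonormal bases $\Psi_i$ of the subspaces, and set $\Phi_i:=\xi_i\Psi_i$ with random signs $\xi_i$. Then
\[
(N-1)\rho_k=\Big\|\sum_{i\ne k}\xi_i\Psi_k^\tT\Psi_i\Big\|.
\]
Lemma~\ref{lem:signs} and \eqref{eq:markov}, with $q=d$, $v=(N-1)\gamma_{\rms,k}^2$ and $u=\log(3dN)$, give $\Pr(\rho_k>\rho_k^*)\le2/(3N)$. These $N$ probabilities sum to less than $1$, so some choice of signs works for every $k$.\qed

\section{The Gaussian Noise Bound}\label{app:noise}
For completeness, we verify the bound $\Pr(\|\Phi_k^\tT\eta\|>\epsilon)\le e^{-\delta}$ from \cite[Lemma~1]{LM}. The variable $Q:=\|\Phi_k^\tT\eta\|^2/\sigma^2$ is chi-squared with $d$ degrees of freedom, so $\E e^{tQ}=(1-2t)^{-d/2}$ for $t<1/2$. Put $a:=\sqrt{\delta/d}$ and $z:=1+2a+2a^2$. Then $\epsilon^2=\sigma^2dz$ and $z\le e^{2a}$. Markov's inequality with $t=(1-1/z)/2$ gives
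\[
\Pr(Q>dz)\le\big(ze^{1-z}\big)^{d/2}\le e^{-da^2}=e^{-\delta}.
\]

\end{document}
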